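\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Standing assumptions}
\numberwithin{equation}{section}

\newcommand\cB{\mathscr{B}}
\newcommand\cD{\mathscr{D}}
\newcommand\cE{\mathscr{E}}
\newcommand\cG{\mathscr{G}}
\newcommand\cI{\mathscr{I}}
\newcommand\cL{\mathscr{L}}
\newcommand\cR{\mathscr{R}}
\newcommand\cS{\mathscr{S}}
\newcommand\cT{\mathscr{T}}
\newcommand\cU{\mathscr{U}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\Inj{\mathrm{Inj}}
\newcommand\OV{\overline}
\newcommand\ldloc{L^2_{\mathrm{loc}}(M)}
\newcommand\Xkfin{X^k_{\mathrm{fin}}}
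\newcommand\norm[2]{\Vert #1\Vert_{#2}}

\begin{document}

\title[A short proof of the duality for Hardy-type spaces]
{A short proof of the duality theorem\\ for Hardy-type spaces\\
on manifolds with spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete connected noncompact Riemannian manifold with
bounded geometry and spectral gap. Mauceri, Meda and Vallarino proved that
the dual of the Hardy-type space $X^k(M)$ is a space of $BMO$ type, taken
modulo global $k$-quasi-harmonic functions. We give a short proof of their
theorem, based on a splitting of the identity operator and on a Hilbert
space exhaustion argument. The atomic decomposition of $X^k(M)$ and the
equivalence of the finite and infinite atomic norms are not used, and come
out as corollaries. For every $k$, the only curvature assumption is a lower
bound on the Ricci tensor.
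\end{abstract}

\maketitle

\section{Introduction}

By C.~Fefferman's theorem \cite{FeS}, the continuous linear functionals on
$H^1(\mathbb{R}^n)$ are given by integration against functions of bounded
mean oscillation, and these functions are determined up to constants.
Carbonaro, Mauceri and Meda \cite{CMM} extended this result to a Hardy space
$H^1(M)$, generated by atoms with small support, on a class of nondoubling
spaces. The class contains the complete noncompact manifolds $M$ with Ricci
curvature bounded from below and spectral gap.

On such manifolds $H^1(M)$ may be too large for endpoint estimates of Riesz
transforms and imaginary powers of the positive Laplace--Beltrami operator
$\cL$. This led Mauceri, Meda and Vallarino \cite{MMV1} to the subspaces
$$
X^k(M)=\cU^kH^1(M),\qquad \cU=\cL(\sigma\cI+\cL)^{-1},\qquad k=1,2,\dots,
$$
where $\sigma$ is large. In \cite{MMV2} they decomposed the elements of
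$X^k(M)$ into atoms orthogonal to the \emph{$k$-quasi-harmonic} functions,
i.e., to the functions $v$ for which $\cL^kv$ is constant. Let $q_k(M)$ be
the space of global $k$-quasi-harmonic functions, and let $GBMO^k(M)$ consist
of all $G$ in $\ldloc$ such that
\begin{equation}\label{f: intro}
\sup_B\,\inf_{V\in q_k(M)}
\Bigl(\frac{1}{\mu(B)}\int_B|G-V|^2\wrt\mu\Bigr)^{1/2}<\infty,
\end{equation}
where $B$ runs over the balls of radius at most a fixed $s_0$. The main
result of \cite{MMV3} (Theorem~5.8 there) is that integration identifies
$GBMO^k(M)/q_k(M)$ with the dual $Y^k(M)$ of $X^k(M)$, provided that the
injectivity radius is positive and, when $k\geq2$, that the Ricci tensor is
bounded together with its first $2k-2$ covariant derivatives.

The proof in \cite{MMV3} is the only one we know of. To show that $G$ defines
a continuous functional, it expands $\cU^ka$, for an $H^1$-atom $a$, in an
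infinite series of terms with larger and larger supports. It breaks these
terms into small atoms by means of uniformly smooth partitions of unity,
pairs them with the Bergman projections of $G$ on an exhausting sequence of
balls, and justifies the passage to the limit. It then appeals to the theorem
on finite atomic norms of \cite{MM} and to the atomic decomposition of
\cite{MMV2}. For the converse it solves $\cL^ju=g$ globally for $g$ in
$BMO(M)$, using a Runge-type theorem, and estimates the solutions.

Our aim is to prove the same theorem (Theorem~\ref{t: main} below) by a much
shorter route, which has two ingredients. The first is the identity
\begin{equation}\label{f: identity}
\cI=\cS+\cT\cL^{-k},\qquad
\cS=\cI-\Phi(s\sqrt{\cL}),\qquad \cT=\cL^k\Phi(s\sqrt{\cL}).
\end{equation}
Here $s=s_0/2$, the Fourier transform of $\Phi$ has compact support, and
$1-\Phi$ vanishes to order $2k$ at the origin. A telescoping sum shows that
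$\cS$ and $\cT$ turn $H^1$-atoms into \emph{finite} combinations of
$X^k$-atoms, with uniform bounds. By transposition, $\cS G$ and $\cT G$ are
in the ordinary space $BMO(M)$ whenever $G$ is in $GBMO^k(M)$, and
$$
\int_M F\,G\wrt\mu=\int_M F\;\cS G\wrt\mu+\int_M\cL^{-k}F\;\cT G\wrt\mu .
$$
Both $F$ and $\cL^{-k}F$ are controlled in $H^1(M)$ by the $X^k$-norm of $F$,
so the continuity of the functional follows at once. No decay at infinity
has to be estimated. The second ingredient, Lemma~\ref{l: gluing}, glues the
local Riesz representatives of a functional into one global function. It
gives the converse directly, and also the approximation of local
quasi-harmonic functions by global ones.

We use no result of \cite{MMV2,MMV3,MM}. From the theory of Hardy spaces we
borrow only the facts on which the definitions rest, namely those which make
$H^1(M)$ independent of the scale and $X^k(M)$ well defined and independent
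of $\sigma$. Since smooth partitions of unity are not needed, the assumptions
on the derivatives of the Ricci tensor disappear.

Several of the tools have a history. The use of finite propagation speed to
localise functions of $\cL$ comes from \cite{CGT}, and is a standard way of
producing atoms adapted to an operator \cite{HLMMY}. Operators similar to
$\cS$ appear at the end of \cite[Section~3]{MMV1}, and our telescoping sum is
akin to the small-scale part of the decomposition in \cite[Lemma~4.2]{MMV2}.
For the Euclidean Laplacian with drift, where the cancellation condition is
finite dimensional, Bui and Ly \cite[Lemma~2.12]{BL} also split a function of
$BMO$ type by means of a mollifier. The description of atoms through
$\cL^{-k}$ is due to \cite[Proposition~3.3]{MMV2}. Lemma~\ref{l: gluing} is a
Hilbert space form of Malgrange's duality and exhaustion argument \cite{Ma};
a similar exhaustion is used in \cite[Theorem~2.2]{MMV3}.

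The paper is organised as follows. Section~\ref{s: quasi} deals with
quasi-harmonic functions and contains the gluing lemma. In
Section~\ref{s: background} we define the function spaces and list the
remaining facts that we quote. The duality theorem is proved in
Section~\ref{s: dual}, and its consequences for atomic decompositions are
drawn in Section~\ref{s: finite}.

The letter $C$ stands for a positive constant whose value may change at each
occurrence. It may depend on $M$, $k$, $\sigma$, $s_0$ and on fixed auxiliary
functions; further dependence is shown by a subscript. Statement numbers in
\cite{CMM,MMV1,MMV2,MMV3} refer to the arXiv versions.

\section{Quasi-harmonic functions and their annihilator}\label{s: quasi}

\begin{assumptions}\label{a: M}
Throughout, $k$ is a positive integer and $M$ is a complete connected
noncompact Riemannian manifold of dimension $n$, with Riemannian measure
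$\mu$, such that
\begin{enumerate}
\item[(i)] the bottom $b$ of the $L^2$-spectrum of $\cL$ is positive;
\item[(ii)] the injectivity radius $\Inj(M)$ is positive;
\item[(iii)] the Ricci tensor is bounded from below.
\end{enumerate}
\end{assumptions}

By (i), $\cL^{-1}$ is bounded on $L^2(M)$ and $n\geq2$. We fix a number $s_0$
in $(0,\Inj(M))$; in \cite{MMV3} it is $\Inj(M)/2$. The family of open balls
of radius at most $r$ is denoted by $\cB_r$.

We write $(f,g)=\int_Mfg\wrt\mu$. Our operators commute with complex
conjugation and our subspaces are invariant under it, so this bilinear
pairing may be used in place of the inner product. We regard $L^2(E)$ as the
space of functions in $L^2(M)$ that vanish a.e.\ off $E$. Geodesic spheres
are null sets, so $L^2(B)=L^2(\OV B)$ for every ball $B$, and the elements of
this space are said to be supported in $B$. For $K$ compact, $L^2_0(K)$ is
the space of functions in $L^2(K)$ with integral $0$. Testing against a
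cutoff function shows that
\begin{equation}\label{f: mean}
w\in L^2(K)\cap\mathrm{Dom}(\cL)\quad\Longrightarrow\quad \cL w\in L^2_0(K).
\end{equation}

A \emph{hole} of a compact set $K$ is a bounded component of $M\setminus K$.
We need two elementary remarks. First, adding to a nonempty compact set $K$
all its holes gives a compact set without holes. Indeed, the new set is
closed. If $B$ is a ball containing $K$, then only finitely many components
of $M\setminus K$ meet the compact set $\partial B$, and the others lie in
$B$; so the new set is also bounded. Secondly, $\OV B$ has no holes if $B$ is
in $\cB_{s_0}$. Indeed, a thin open shell around $\OV B$ is connected,
because $n\geq 2$, and every point of $M\setminus\OV B$ is joined to it,
outside $\OV B$, by part of a minimising geodesic to the centre.

\begin{definition}
We denote by $q_k(M)$ the space of smooth functions $V$ on $M$ such that
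$\cL^kV$ is constant. For a ball $B$, we denote by $q_k^2(B)$ the closed
subspace of all $v$ in $L^2(B)$ such that the distribution $\cL^kv$ is
constant in $B$. For $K$ compact we set
$$
Z_K=\{F\in L^2(M):\cL^{-k}F\in L^2_0(K)\},\qquad Z=\bigcup_KZ_K .
$$
\end{definition}

Since $\cL^{-k}$ is bounded and $\cL^k$ is local, $Z_K$ is a closed subspace
of $L^2_0(K)$.

\begin{lemma}\label{l: Z}
The space $Z$ has the following properties:
\begin{enumerate}
\item[(i)] a function $G$ in $\ldloc$ annihilates $Z$ if and only if it is in
$q_k(M)$;
\item[(ii)] if the compact set $K$ has no holes, then $Z\cap L^2(K)=Z_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (i). If $G$ annihilates $Z$, then $(\cL^k\varphi,G)=0$ for all
$\varphi$ in $C_c^\infty(M)$ with integral $0$. Hence the distribution
$\cL^kG$ is constant, and $G$ is smooth by elliptic regularity. Conversely,
if $G$ is in $q_k(M)$ and $F$ is in $Z$, then
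$(F,G)=(\cL^{-k}F,\cL^kG)=0$.

To prove (ii), take $F$ in $Z\cap L^2(K)$ and set $u=\cL^{-k}F$. Each
component $\Omega$ of $M\setminus K$ is unbounded and $u$ has compact
support, so $u$ vanishes on a nonempty open subset of $\Omega$. Moreover
$\cL^ku=0$ in $\Omega$. A harmonic function on a connected open set is zero
if it vanishes on a nonempty open subset \cite{Ar}. Applying this
successively to $\cL^{k-1}u,\dots,\cL u,u$, we get $u=0$ in $\Omega$. Thus
$F$ is in $Z_K$. The opposite inclusion is clear.
\end{proof}

\begin{lemma}\label{l: gluing}
Suppose that $\lambda$ is a linear functional on $Z$ whose restriction to
each $Z_K$ is continuous in the $L^2$-norm. Then there exists $G$ in $\ldloc$
such that
$$
\lambda(F)=(F,G)\qquad\forall F\in Z .
$$
If $K_1$ is a nonempty compact set without holes, $G_1\in L^2(K_1)$
represents $\lambda$ on $Z_{K_1}$ and $\varepsilon>0$, then $G$ may be chosen
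so that $\norm{G-G_1}{L^2(K_1)}\leq\varepsilon$.
\end{lemma}

\begin{proof}
Choose compact sets $K_1\subset K_2\subset\cdots$ without holes whose
interiors cover $M$. Write $Z_m$ for $Z_{K_m}$ and $Z_m^\perp$ for its
orthogonal complement in $L^2(K_m)$. By the Riesz representation theorem, the
functions in $L^2(K_m)$ that represent $\lambda$ on $Z_m$ form a coset
$\cG_m$ of $Z_m^\perp$.

Restriction to $K_m$ maps $\cG_{m+1}$ into $\cG_m$ and $Z_{m+1}^\perp$ into
$Z_m^\perp$. A function in $L^2(K_m)$ which is orthogonal to the image of
$Z_{m+1}^\perp$ lies in $Z_{m+1}\cap L^2(K_m)$, hence in $Z_m$ by
Lemma~\ref{l: Z}~(ii). Therefore this image is dense in $Z_m^\perp$, and the
image of $\cG_{m+1}$ is dense in $\cG_m$. Starting from $G_1$ in $\cG_1$, we
may then choose $G_{m+1}$ in $\cG_{m+1}$ with
$\norm{G_{m+1}-G_m}{L^2(K_m)}\leq2^{-m}\varepsilon$. The sequence $\{G_m\}$
converges in $\ldloc$, and its limit has the required properties.
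\end{proof}

We can now recover \cite[Proposition~3.5]{MMV3}.

\begin{proposition}\label{p: atoms}
Suppose that $B$ is in $\cB_{s_0}$. Then the orthogonal complement of
$q_k^2(B)$ in $L^2(B)$ is $Z_{\OV B}$, and the restrictions to $B$ of the
functions in $q_k(M)$ are dense in $q_k^2(B)$.
\end{proposition}

\begin{proof}
Take $F$ in $Z_{\OV B}$. By elliptic regularity, $u=\cL^{-k}F$ has $2k$
derivatives in $L^2$. It is supported in $\OV B$, which is a Euclidean ball
in normal coordinates. Shrinking the support by a dilation and mollifying, we
find $u_m$ in $C_c^\infty(B)$ such that $u_m\to u$ and $\cL^ku_m\to F$ in
$L^2(B)$. If $v$ is in $L^2(B)$ and $\cL^kv=c$ in $B$, then
$$
(F,v)=\lim_m\,(\cL^ku_m,v)=c\,\lim_m\int_Bu_m\wrt\mu=c\int_Bu\wrt\mu=0 .
$$
Thus $q_k^2(B)\subseteq Z_{\OV B}^\perp$. On the other hand,
Lemma~\ref{l: gluing} with $\lambda=0$ and $K_1=\OV B$, together with
Lemma~\ref{l: Z}~(i), shows that $Z_{\OV B}^\perp$ is contained in the closure
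of $q_k(M)|_B$. This closure is contained in $q_k^2(B)$, so the three spaces
agree.
\end{proof}

\section{Background on $H^1(M)$ and $X^k(M)$}\label{s: background}

We first record three classical facts. By Bishop's comparison theorem and
Croke's inequality \cite{Cr},
\begin{equation}\label{f: volume}
C^{-1}r^n\leq\mu\bigl(B(p,r)\bigr)\leq C\,r^n
\qquad\forall p\in M\quad\forall r\in(0,s_0].
\end{equation}
For $0<\tau\leq1$ we have
$\norm{\e^{-\tau\cL}f}{\infty}\leq C\tau^{-n/4}\norm{f}{2}$, by \cite{LY} and
\eqref{f: volume}, and
$\norm{\nabla\e^{-\tau\cL}f}{\infty}\leq C\tau^{-1/2}\norm{f}{\infty}$, by
\cite[Theorem~4.7.2]{BGL}. Composing these estimates, and using $b>0$ when
$\tau>1$, we obtain
\begin{equation}\label{f: heat}
\norm{\nabla\e^{-\tau\cL}f}{\infty}\leq C\,\tau^{-n/4-1/2}\,\norm{f}{2}
\qquad\forall\tau>0 .
\end{equation}
Finally, set $\cD=\sqrt{\cL}$. The wave equation has \emph{finite propagation
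speed}: for $f$ in $L^2(M)$, the support of $\cos(t\cD)f$ lies within
distance $|t|$ of that of $f$ \cite{CGT}.

\begin{definition}
Set $s=s_0/2$. An \emph{$H^1$-atom} associated to a ball $B$ is a function
$a$ in $L^2_0(\OV B)$ with $\norm{a}{2}\leq\mu(B)^{-1/2}$. It is \emph{at
scale $s$} if $B$ is in $\cB_s$. The space $H^1(M)$ consists of the sums
$f=\sum_jc_ja_j$, where the $a_j$ are $H^1$-atoms at scale $s$ and
$\sum_j|c_j|<\infty$, and $\norm{f}{H^1}$ is the infimum of $\sum_j|c_j|$.
The space $BMO(M)$ consists of all $g$ in $\ldloc$ for which
$$
\norm{g}{BMO}=\sup_{B\in\cB_s}\,\inf_{c\in\mathbb{C}}
\Bigl(\frac1{\mu(B)}\int_B|g-c|^2\wrt\mu\Bigr)^{1/2}<\infty .
$$
\end{definition}

The choice of scale is immaterial, because of the following fact
\cite[Proposition~4.3]{CMM}.
\begin{enumerate}
\item[(A)] For every $R>0$, each $H^1$-atom associated to a ball in $\cB_R$
is a finite sum $\sum_jc_ja_j$ of multiples of $H^1$-atoms at scale $s$, with
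$\sum_j|c_j|\leq C_R$.
\end{enumerate}
By Hilbert space duality, $\norm{g}{BMO}$ is the supremum of $|(a,g)|$ over
the $H^1$-atoms at scale $s$. Moreover, for every compact set $K$,
\begin{equation}\label{f: H1BMO}
|(f,g)|\leq\norm{f}{H^1}\,\norm{g}{BMO}
\qquad\forall f\in L^2_0(K)\quad\forall g\in BMO(M).
\end{equation}
We recall the usual argument (cf.\ \cite{CW}). If $g$ is bounded, integrate
an atomic series for $f$ term by term. In general, compose $g$ with the
nearest point projection onto the disc $\{|z|\leq N\}$, which does not
increase $\norm{g}{BMO}$, and let $N\to\infty$, using dominated convergence.

Let $2\beta$ be the exponential rate of volume growth of $M$ and fix
$\sigma>\beta^2-b$, as in \cite{MMV1}. Set $\cR=(\sigma\cI+\cL)^{-1}$ and
$\cU=\cL\cR=\cI-\sigma\cR$.
\begin{enumerate}
\item[(B)] The operator $\cU$ is injective on $L^1(M)+L^2(M)$
\cite[Proposition~2.4]{MMV1}, and $\cR$ is bounded on $H^1(M)$
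\cite[Theorem~3.4 and proof of Theorem~3.5]{MMV1}.
\end{enumerate}
The first statement allows us to give the next definition, and the second is
what makes it independent of $\sigma$.

\begin{definition}
The space $X^k(M)$ is $\cU^kH^1(M)$, with the norm
$\norm{\cU^kf}{X^k}=\norm{f}{H^1}$. Its Banach dual is denoted by $Y^k(M)$.
\end{definition}

By (B), $X^k(M)$ is continuously included in $H^1(M)$, hence in $L^1(M)$. On
$L^2(M)$ the operator $\cU^k$ has the bounded inverse
$(\sigma\cI+\cL)^k\cL^{-k}$, and $\cL^{-k}=\cR^k\cU^{-k}$. Therefore
\begin{equation}\label{f: two norms}
\norm{F}{H^1}+\norm{\cL^{-k}F}{H^1}\leq C\,\norm{F}{X^k}
\qquad\forall F\in X^k(M)\cap L^2(M).
\end{equation}
If $F$ is in $Z_{\OV B}$, then $\cU^{-k}F$ is in $L^2_0(\OV B)$ by
\eqref{f: mean}. So (A) implies that $Z\subset X^k(M)$ and that
\begin{equation}\label{f: Z in X}
\norm{F}{X^k}\leq C_R\,\mu(B)^{1/2}\,\norm{F}{2}
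\qquad\forall B\in\cB_R\quad\forall F\in Z_{\OV B}.
\end{equation}

\begin{definition}
An \emph{admissible $X^k$-atom} is a function $A$, supported in a ball $B$ of
$\cB_{s_0}$, which is orthogonal to $q_k^2(B)$ and satisfies
$\norm{A}{2}\leq\mu(B)^{-1/2}$. The linear span of these atoms is
$\Xkfin(M)$, and $\norm{F}{\Xkfin}$ is the infimum of $\sum_j|c_j|$ over the
finite representations $F=\sum_jc_jA_j$. The space $GBMO^k(M)$ consists of
all $G$ in $\ldloc$ for which
$$
\norm{G}{GBMO^k}=\sup_{B\in\cB_{s_0}}\,\inf_{v\in q_k^2(B)}
\Bigl(\frac1{\mu(B)}\int_B|G-v|^2\wrt\mu\Bigr)^{1/2}<\infty .
$$
\end{definition}

By Proposition~\ref{p: atoms}, nothing changes if $q_k^2(B)$ is replaced by
$q_k(M)|_B$, as in \eqref{f: intro}, or by the intermediate space of
functions that are $k$-quasi-harmonic near $\OV B$. Hence these are the
atoms and the spaces of \cite{MMV3}. The same proposition says that the
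cancellation condition means $A\in Z_{\OV B}$. Thus $\Xkfin(M)\subseteq Z$,
and $\norm{F}{X^k}\leq C\norm{F}{\Xkfin}$ by \eqref{f: Z in X}. Finally,
Hilbert space duality gives
\begin{equation}\label{f: GBMO}
\norm{G}{GBMO^k}=\sup\{|(A,G)|:A\text{ admissible $X^k$-atom}\}.
\end{equation}

\section{The dual of $X^k(M)$}\label{s: dual}

Denote by $\cE$ the class of even entire functions $\psi$ of exponential type
at most $1$ which are real and bounded on $\mathbb{R}$ and satisfy
$\psi(\zeta)=O(\zeta^{2k})$ as $\zeta\to0$.

\begin{lemma}\label{l: wave}
Suppose that $\psi$ is in $\cE$, that $a$ is an $H^1$-atom associated to
$B(p,r)$ and that $t>0$. Then
\begin{enumerate}
\item[(i)] $\psi(t\cD)a$ is in $Z_{\OV B}$, where $B=B(p,r+t)$;
\item[(ii)] if $\psi$ is rapidly decreasing on $\mathbb{R}$, then
$\norm{\psi(t\cD)a}{2}\leq C_\psi\,r\,t^{-n/2-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
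To prove (i), write $\psi(\zeta)=\zeta^{2k}\bigl(c+\zeta^2\eta(\zeta)\bigr)$,
with $c$ constant and $\eta$ entire. Then $\eta$ is even, of exponential type
at most $1$, and $O(\zeta^{-2})$ at infinity on $\mathbb{R}$. By the
Paley--Wiener theorem,
$\eta(\zeta)=\int_0^1h(\tau)\cos(\tau\zeta)\wrt\tau$ for some $h$ in
$L^2(0,1)$. Hence $w=\eta(t\cD)a$ is supported in $\OV B$, by finite
propagation speed. It is also in $\mathrm{Dom}(\cL)$, and
$$
\cL^{-k}\psi(t\cD)a=t^{2k}\,(c\,a+t^2\cL w).
$$
By \eqref{f: mean}, the right-hand side is in $L^2_0(\OV B)$.

We turn to (ii). Since $a$ has integral $0$ and $\norm{a}{1}\leq1$,
$$
|(\e^{-\tau\cL}a,f)|
=\bigl|\bigl(a,\e^{-\tau\cL}f-\e^{-\tau\cL}f(p)\bigr)\bigr|
\leq r\,\norm{\nabla\e^{-\tau\cL}f}{\infty}\qquad\forall f\in L^2(M).
$$
Thus $\norm{\e^{-\tau\cL}a}{2}\leq C\,r\,\tau^{-n/4-1/2}$ by \eqref{f: heat}.
As $|\psi(\zeta)|\leq C_\psi(1+\zeta^2)^{-n}$ on $\mathbb{R}$, the spectral
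theorem gives
\begin{align*}
\norm{\psi(t\cD)a}{2}
&\leq C_\psi\,\norm{(\cI+t^2\cL)^{-n}a}{2}\\
&\leq C_\psi\int_0^\infty\tau^{n-1}\e^{-\tau}\,
      \norm{\e^{-\tau t^2\cL}a}{2}\wrt\tau
\leq C_\psi\,r\,t^{-n/2-1}. \qedhere
\end{align*}
\end{proof}

Let $\phi$ be the Fourier transform of a real even function in
$C_c^\infty(-1/k,1/k)$ with integral $1$, and set $\Phi=1-(1-\phi)^k$. Then
$\Phi$ is the Fourier transform of a real even function in
$C_c^\infty(-1,1)$, and $1-\Phi(\zeta)=O(\zeta^{2k})$ at the origin. So
$$
\psi_0(\zeta)=1-\Phi(\zeta),\qquad
\psi_1(\zeta)=\psi_0(\zeta)-\psi_0(\zeta/2),\qquad
\psi_2(\zeta)=\zeta^{2k}\Phi(\zeta)
$$
belong to $\cE$, and $\psi_1$ and $\psi_2$ are rapidly decreasing. The
operators
$$
\cS=\psi_0(s\cD),\qquad\cT=s^{-2k}\,\psi_2(s\cD)
$$
are bounded and symmetric on $L^2(M)$ and satisfy \eqref{f: identity}. By
finite propagation speed they enlarge supports by at most $s$. Hence they act
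on $\ldloc$ by transposition: $(f,\cS G)=(\cS f,G)$ and $(f,\cT G)=(\cT f,G)$
for compactly supported $f$ in $L^2(M)$. They also preserve $C_c^\infty(M)$,
because they preserve the domain of every power of $\cL$.

\begin{proposition}\label{p: splitting}
If $a$ is an $H^1$-atom at scale $s$, then $\cS a$ and $\cT a$ are in
$\Xkfin(M)$, and
$$
\norm{\cS a}{\Xkfin}+\norm{\cT a}{\Xkfin}\leq C .
$$
\end{proposition}

\begin{proof}
Suppose that $a$ is associated to $B(p,r)$, with $r\leq s$. Set $t_j=2^{-j}s$
and $B_j=B(p,2t_j)$, and choose $J\geq0$ so that $t_J/2<r\leq t_J$. The balls
$B_0,\dots,B_J$ are in $\cB_{s_0}$. By telescoping,
$$
\cS a=\sum_{j=0}^JA_j,\qquad
A_j=\psi_1(t_j\cD)a\quad(j<J),\qquad A_J=\psi_0(t_J\cD)a .
$$
By Lemma~\ref{l: wave}~(i), $A_j$ is in $Z_{\OV{B_j}}$. Moreover,
$$
\norm{A_j}{2}\leq C\,r\,t_j^{-n/2-1}\leq C\,2^{j-J}\mu(B_j)^{-1/2} .
$$
The first inequality is Lemma~\ref{l: wave}~(ii) when $j<J$, and follows from
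$\norm{A_J}{2}\leq C\norm{a}{2}\leq Cr^{-n/2}$ when $j=J$. The second follows
from \eqref{f: volume}. Thus $A_j$ is $C2^{j-J}$ times an admissible
$X^k$-atom, and $\sum_{j\leq J}2^{j-J}\leq2$. Similarly, by
Lemma~\ref{l: wave}, $\cT a$ is in $Z_{\OV{B_0}}$ and
$\norm{\cT a}{2}\leq C\mu(B_0)^{-1/2}$. So $\cT a$ is a bounded multiple of a
single admissible $X^k$-atom.
\end{proof}

\begin{theorem}\label{t: main}
Suppose that the Standing assumptions~\ref{a: M} hold. For every $G$ in
$GBMO^k(M)$ the functional
$$
F\longmapsto\int_MF\,G\wrt\mu,\qquad F\in\Xkfin(M),
$$
has a unique continuous extension $\lambda_G$ to $X^k(M)$. The map
$\iota:G+q_k(M)\mapsto\lambda_G$ is a Banach space isomorphism of
$GBMO^k(M)/q_k(M)$ onto $Y^k(M)$.
\end{theorem}

\begin{proof}
First we prove \emph{continuity}. If $G$ is in $GBMO^k(M)$ and $a$ is an
$H^1$-atom at scale $s$, then
$$
|(a,\cS G)|+|(a,\cT G)|=|(\cS a,G)|+|(\cT a,G)|\leq C\,\norm{G}{GBMO^k},
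$$
by Proposition~\ref{p: splitting} and \eqref{f: GBMO}. Hence $\cS G$ and
$\cT G$ are in $BMO(M)$, with seminorms at most $C\norm{G}{GBMO^k}$. If $F$ is
in $Z$, then $F$ and $\cL^{-k}F$ have compact support and integral $0$. So
\eqref{f: identity}, \eqref{f: H1BMO} and \eqref{f: two norms} yield
\begin{equation}\label{f: continuity}
|(F,G)|=|(F,\cS G)+(\cL^{-k}F,\cT G)|
\leq C\,\norm{G}{GBMO^k}\,\norm{F}{X^k}\qquad\forall F\in Z .
\end{equation}

Next we show that $\Xkfin(M)$ is \emph{dense} in $X^k(M)$. The space
$X^k(M)\cap L^2(M)$ is dense, since it contains $\cU^ka$ for every $H^1$-atom
$a$. Take $F$ in this space. By \eqref{f: two norms}, there are
decompositions $F=\sum_jc_ja_j$ and $\cL^{-k}F=\sum_jc_j'a_j'$ into
$H^1$-atoms at scale $s$, with summable coefficients. By
Proposition~\ref{p: splitting}, the series
$$
\sum_j\bigl(c_j\,\cS a_j+c_j'\,\cT a_j'\bigr)
$$
has terms in $\Xkfin(M)$ and converges absolutely in $X^k(M)$, hence in
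$L^1(M)$. Call its sum $\widetilde F$. For $\varphi$ in $C_c^\infty(M)$ the
functions $\cS\varphi$ and $\cT\varphi$ are bounded, so that
$$
(\widetilde F,\varphi)=(F,\cS\varphi)+(\cL^{-k}F,\cT\varphi)=(F,\varphi)
$$
by \eqref{f: identity}. Thus $\widetilde F=F$, which proves the density.

It follows that $\lambda_G$ exists, is unique, and is given by $(\cdot\,,G)$
on the whole of $Z$. By Lemma~\ref{l: Z}~(i), $\lambda_G=0$ if and only if
$G$ is in $q_k(M)$. Hence $\iota$ is well defined and \emph{injective}.
Admissible $X^k$-atoms are uniformly bounded in $X^k(M)$, so
\eqref{f: GBMO} and \eqref{f: continuity} give
$$
C^{-1}\norm{G}{GBMO^k}\leq\norm{\lambda_G}{Y^k}\leq C\,\norm{G}{GBMO^k}.
$$

It remains to show that $\iota$ is \emph{surjective}. Take $\lambda$ in
$Y^k(M)$. By \eqref{f: Z in X}, $\lambda$ is continuous in the $L^2$-norm on
each $Z_K$. Lemma~\ref{l: gluing} provides $G$ in $\ldloc$ which represents
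$\lambda$ on $Z$. By \eqref{f: GBMO},
$\norm{G}{GBMO^k}=\sup_A|\lambda(A)|\leq C\norm{\lambda}{Y^k}$. Hence $G$ is
in $GBMO^k(M)$ and $\lambda=\lambda_G$, and the proof is complete.
\end{proof}

\section{Finite and infinite atomic decompositions}\label{s: finite}

We end by recovering \cite[Corollary~6.2~(i)]{MMV3} and the atomic
decomposition of \cite{MMV2}, now under the Standing assumptions~\ref{a: M}
alone.

\begin{corollary}
The following statements hold:
\begin{enumerate}
\item[(i)] $\Xkfin(M)=Z$, and on this space the $\Xkfin$-norm and the
$X^k$-norm are equivalent;
\item[(ii)] $X^k(M)$ is the space of all sums $F=\sum_jc_jA_j$, where the
$A_j$ are admissible $X^k$-atoms and $\sum_j|c_j|<\infty$, and the infimum of
$\sum_j|c_j|$ is equivalent to $\norm{F}{X^k}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $F$ is in $Z_K$, then, by (A), $F$ and $\cL^{-k}F$ are finite combinations
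of $H^1$-atoms at scale $s$, and the moduli of the coefficients add up to at
most $C_K\norm{F}{2}$. By \eqref{f: identity} and
Proposition~\ref{p: splitting}, $F$ is in $\Xkfin(M)$ and
$\norm{F}{\Xkfin}\leq C_K\norm{F}{2}$. Thus $\Xkfin(M)=Z$, and
Lemma~\ref{l: gluing} applies to every functional $\lambda$ of norm at most
$1$ on $\Xkfin(M)$. By \eqref{f: GBMO}, the representing function satisfies
$\norm{G}{GBMO^k}\leq1$, so that $|\lambda(F)|\leq C\norm{F}{X^k}$ for all $F$
in $Z$, by \eqref{f: continuity}. The Hahn--Banach theorem gives
$\norm{F}{\Xkfin}\leq C\norm{F}{X^k}$. The reverse inequality was observed in
Section~\ref{s: background}, and (i) is proved.

By density, each $F$ in $X^k(M)$ is a sum $\sum_mF_m$, with $F_m$ in
$\Xkfin(M)$ and $\sum_m\norm{F_m}{X^k}\leq2\norm{F}{X^k}$. Applying (i) to
each $F_m$, we obtain an atomic decomposition of $F$ with
$\sum_j|c_j|\leq C\norm{F}{X^k}$. The converse follows from
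\eqref{f: Z in X} and the completeness of $X^k(M)$.
\end{proof}

\end{document}
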